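\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{deft}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\title{\bf Propriety of Jeffreys' Posteriors: Sharp Sample Sizes\\ for General Multiparameter Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeffreys' prior is usually improper, and yet its posterior tends to be proper once there are as many observations as parameters. This has been verified model by model, without a general explanation. We prove it for every $d$-parameter family of log-concave densities on $\R^p$ that is {\it tame} (for instance, given by algebraic operations, exponentials and logarithms) and whose scores have uniformly comparable $L^1$ and $L^2$ norms. In all such models, $\min(d,p+1)$ observations almost surely give a proper posterior, and this number is optimal for every $d$ and $p$. All normal models with tame mean and covariance structure are included. We extend the result to nonlinear regression and dependent data, and show that for tails of index $\nu$ the bound $n\ge d$ becomes $n\ge d-1+d/\nu$, which is again optimal. No such theorem holds for reference priors: for a bivariate normal mean, a reference posterior can be improper for every sample.
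\end{abstract}

\section{Introduction}
Let $y=(y_1,\ldots,y_n)$ be a random sample from a density $f(x\mid\theta)$ on $\R^p$, with $\theta$ in an open set $\Theta\subset\R^d$, and let $J(\theta)$ be the Fisher information matrix. The prior of Jeffreys (1946) is $\pi^J(\theta)=\{\det J(\theta)\}^{1/2}$. It can only be used if
\begin{equation}\label{marg}
m(y)=\int_\Theta\ \prod_{i=1}^n f(y_i\mid\theta)\ \pi^J(\theta)\,d\theta<\infty,
\end{equation}
in which case we call the posterior {\it proper}. (Positivity of $m(y)$ is automatic when the densities are positive and $J$ is nonsingular on a set of positive measure.) We ask for which models \eqref{marg} holds, and how large $n$ has to be.

A long-standing observation in objective Bayesian analysis is that Jeffreys and reference priors nearly always give proper posteriors, even in problems where constant priors do not (see Yang and Berger, 1996; Bernardo, 1997; Berger, De Oliveira and Sans\'o, 2001). A second one is that the number of observations needed, the {\it minimal training sample size} of Berger and Pericchi (1996), typically does not exceed the number of parameters. We know of no general theorem behind either observation.

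Positive results have been obtained for particular classes of models, such as generalized linear models (Ibrahim and Laud, 1991), exponential regression (Ye and Berger, 1991) and Gaussian random fields (Berger, De Oliveira and Sans\'o, 2001; Mur\'e, 2021). Closest in purpose to the present paper are Gr\"unwald and Harremo\"es (2009) and Harremo\"es (2013). They compare the Jeffreys integral with the Shtarkov integral $\int\sup_\theta f(x\mid\theta)\,dx$, and give conditions for \eqref{marg} in one-parameter exponential families. There are also models in which \eqref{marg} fails for all $n$, among them mixtures (Wasserman, 2000; Grazian and Robert, 2018), two-piece models (Rubio and Steel, 2014) and Student regression with unknown degrees of freedom (Vallejos and Steel, 2013). A general result has to exclude these cases, and it cannot depend on computing $\det J(\theta)$, which is seldom tractable.

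We give such a result here, together with the optimal sample size. Specifically, let $\kappa(\theta)$ be the condition number of an affine map that standardizes $f(\cdot\mid\theta)$. We show that $\kappa^{-d}\pi^J$ has finite mass, however curved the model is, and that the likelihood of $d$ generic observations from a log-concave model is $O(\kappa^{-d})$. The device of making an objective prior proper through a negative power of a divergence is that of Bayarri and Garc\'{\i}a-Donato (2008), where the power is determined separately in each example. We bound it in general using o-minimal geometry (van den Dries, 1998) and covering estimates of the type developed in Yomdin and Comte (2004).

Section~\ref{mass} contains the bounds on the prior. Random samples are treated first, in Sections~\ref{iid} and~\ref{examples}; regression and dependent data are left to Section~\ref{dep}, and reference priors to Section~\ref{refs}.

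\section{The mass of Jeffreys' prior}\label{mass}
For $x\in\R^p$ write $\tilde x=(x^t,1)^t$. Let ${\cal A}$ be the group of invertible $(p+1)\times(p+1)$ matrices with last row $(0,\ldots,0,1)$, so that each $M\in{\cal A}$ defines an affine map by $\tilde z=M\tilde x$. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm; note that $\|M\|\ge1$ on ${\cal A}$. The letters $C$ and $c$ denote positive constants which may change from line to line and never depend on $\theta$.

\subsection{Motivation: normal location and scale}
In the model $N(\mu,\sigma^2)$ we have $d=2$ and $\pi^J\propto\sigma^{-2}$. The matrix $M$ of the map $z=(x-\mu)/\sigma$ has condition number $\kappa=\|M\|\,\|M^{-1}\|$ given by
$$
\kappa+\kappa^{-1}=(1+\mu^2+\sigma^2)/\sigma .
$$
Hence $\kappa^{-2}\pi^J\le C(1+\mu^2+\sigma^2)^{-2}$, which is integrable. The likelihood of two distinct observations, multiplied by $\kappa^2$, is at most $C(1+t)^2e^{-ct}$ with $t=(1+\mu^2)/\sigma^2$. So $m(y)$ is the integral of a bounded function against a finite measure. Both steps can be carried out in general, with no formula for $\pi^J$.

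\subsection{General models}
We call a set or a function {\it tame} if it is definable in a fixed o-minimal structure on the real field containing the exponential function. By Wilkie (1996), one may take this to mean that it can be described using finitely many real constants, arithmetic operations, exponentials, inequalities, logical connectives and quantifiers over real variables. Logarithms, real powers, piecewise definitions, and inverses and square roots of matrices are therefore allowed. The sine function on a half line is not.

\begin{deft}{\rm\bf (Tame models and regular scores)}
The model is tame if $\Theta$ is tame and $f(x\mid\theta)=h(x,\theta)/\int h(u,\theta)\,du$ for a tame function $h\ge0$. Let
$$
s_\theta(x)=\nabla_\theta\log h(x,\theta)-E_\theta\nabla_\theta\log h(X,\theta),\qquad J(\theta)=E_\theta\, s_\theta s_\theta^t,
$$
which we assume to exist for almost all $\theta$. The scores are regular if there is $K<\infty$ such that
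\begin{equation}\label{reg}
\{E_\theta(a^ts_\theta)^2\}^{1/2}\le K\,E_\theta|a^ts_\theta|\qquad\mbox{for all $a\in\R^d$ and almost all $\theta$.}
\end{equation}
\end{deft}

The normalizing constant need not be tame. Under the usual differentiability conditions $s_\theta$ is the ordinary score. Condition \eqref{reg} does not depend on the parameterization and, by H\"older's inequality, it holds if the scores $a^ts_\theta$ have bounded kurtosis.

\begin{deft}\label{frame}{\rm\bf (Frames)}
Let $M:\Theta\to{\cal A}$ be tame. Put $\kappa(\theta)=\|M(\theta)\|\,\|M(\theta)^{-1}\|$ and
$$
{\cal N}(\theta)=\{\theta':\ \|M(\theta')M(\theta)^{-1}\|\le3,\ \|M(\theta)M(\theta')^{-1}\|\le3\}.
$$
We call $M$ a frame of index $\nu>0$ if, for all $\theta$:
\begin{itemize}
\item[(F1)] the densities $f(\cdot\mid\theta')$, $\theta'\in{\cal N}(\theta)$, lie below a common function with integral at most $C$;
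\item[(F2)] the standardized observation $\tilde Z=M(\theta)\tilde X$ satisfies
$P_\theta(|v^t\tilde Z|\le\varepsilon,\ |\tilde Z|\ge r)\le C\varepsilon r^{-\nu}$
for all unit vectors $v\in\R^{p+1}$ and all $\varepsilon,r>0$.
\end{itemize}
\end{deft}

\paragraph{Checking the conditions.} A frame exists whenever the standardized densities have a common envelope with polynomial tails, and this is always so in log-concave models.

\begin{lem}\label{frames}
(a) If $M:\Theta\to{\cal A}$ is tame and $f(x\mid\theta)\le C\,|\det M(\theta)|\,|M(\theta)\tilde x|^{-p-\nu}$, then $M$ is a frame of index $\nu$.

(b) If the model is tame and each $f(\cdot\mid\theta)$ is log-concave, there is a tame $M$ such that
\begin{equation}\label{env}
f(x\mid\theta)\le C\,|\det M(\theta)|\,\exp\{-c\,|M(\theta)\tilde x|\},
\end{equation}
and such that the density of $Z$ is at least $c$ on the open unit ball. In particular, $M$ is a frame of every index.
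\end{lem}
\begin{proof} See Appendix. \end{proof}

Log-concavity always refers to $x$. No concavity in $\theta$ is assumed.

\begin{lem}\label{scores}
The following models are tame and have regular scores.

(a) $X=b(\theta)+A(\theta)e$, where $b$ and $A$ are tame, $A$ is invertible, and $e$ has a fixed tame density $g$, positive and locally Lipschitz, with $E\{(1+|e|^2)|\nabla\log g(e)|^2\}<\infty$.

(b) $h(x,\theta)=\exp\{-V(x,\theta)\}$, where $V$ is a convex polynomial in $x$, of bounded degree, whose coefficients are tame functions of $\theta$.
\end{lem}
\begin{proof} See Appendix. \end{proof}

Part (a) includes normal, logistic, Laplace, extreme value and Student errors.

\paragraph{Local mass.} The Jeffreys mass of any set is controlled by its Shtarkov integral.

\begin{prop}\label{local}
For a tame model with regular scores there is a constant $C$ such that
$$
\int_T\pi^J(\theta)\,d\theta\le C\Big(\int G(x)\,dx\Big)^{d+1}
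$$
for every Borel set $T\subset\Theta$ and every measurable $G$ with $f(\cdot\mid\theta)\le G$ for all $\theta\in T$.
\end{prop}
\begin{proof} See Appendix. \end{proof}

\paragraph{Global mass.} By (F1), the sets ${\cal N}(\theta)$ then have uniformly bounded Jeffreys mass. Counting how many of them are needed to cover the model gives the basic estimate of the paper.

\begin{prop}\label{global}
If a tame model has regular scores and a frame of some index, then
$$
\int_\Theta\kappa(\theta)^{-d}\,\pi^J(\theta)\,d\theta<\infty .
$$
\end{prop}
\begin{proof} See Appendix. \end{proof}

\section{Propriety for random samples}\label{iid}

\subsection{Log-concave models}

\begin{thm}\label{main} (Minimal sample size.)
Consider a tame model of log-concave densities on $\R^p$, with $d$ parameters and regular scores.
\begin{itemize}
\item[(a)] If $n\ge d$, the Jeffreys posterior is proper for every sample outside a closed tame set of Lebesgue measure zero.
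\item[(b)] If $n\ge p+1$, it is proper for every sample that is not contained in an affine hyperplane.
\item[(c)] For every $d$ and $p$ there is such a model whose posterior is improper for almost every sample of size $n<\min(d,p+1)$.
\end{itemize}
\end{thm}
\begin{proof} See Appendix. \end{proof}

Thus $\min(d,p+1)$ is exactly the largest minimal training sample size in this class. For scalar data, two distinct observations are enough however many parameters there are. An exceptional set cannot be avoided, as tied observations in the model $N(\mu,\sigma^2)$ show. The one in (a) consists of the samples on which the model can collapse, and it plays the role of the exceptional hyperplane in Mur\'e (2021).

\subsection{Heavy tails}
With polynomial tails, the model can collapse on some of the observations and treat the others as outliers, at only a polynomial cost in likelihood. More data may then be required.

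\begin{thm}\label{heavy} (Tails of index $\nu$.)
If a tame model with $d$ parameters has regular scores and a frame of index $\nu$, then the Jeffreys posterior is proper for almost every sample of size
\begin{equation}\label{thr}
n\ \ge\ d-1+d/\nu .
\end{equation}
Conversely, for every $d$, $\nu$ and $n$ violating \eqref{thr}, there is such a model on $\R^d$ whose posterior is improper with probability one.
\end{thm}
\begin{proof} See Appendix. \end{proof}

In particular, $d$ observations suffice for all models of index $\nu$ if and only if $\nu\ge d$.

\section{Examples}\label{examples}
The first two examples apply the theorems. The other three show that no hypothesis can simply be dropped.

\subsection{Structured normal models (Example 1)}
Let $f(x\mid\theta)=N_p(x\mid\mu(\theta),\Sigma(\theta))$, with $\mu$ and $\Sigma$ any tame functions and $\Sigma$ positive definite. By Lemma~\ref{scores}(a), Theorem~\ref{main} applies with no further conditions. This covers factor analysis, linear structural equation models, graphical models and separable covariances, under any tame constraints linking the mean and the covariance.

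Proposition~\ref{global} has a simple meaning here. Take the frame $z=\Sigma^{-1/2}(x-\mu)$, and let $D(\theta)$ be the sum of the two Kullback-Leibler divergences between $f(\cdot\mid\theta)$ and $N_p(0,I)$. The squared Frobenius norms of $M$ and $M^{-1}$ add up to $2(D+p+1)$. Hence $\kappa\le D+p+1$, and $(1+D)^{-d}\pi^J$ is integrable in every tame normal model.

\subsection{Student errors (Example 2)}
Let $X=b(\theta)+A(\theta)e$, with $b$ and $A$ as in Lemma~\ref{scores}(a) and $e$ multivariate Student with known degrees of freedom $\nu$. By Lemma~\ref{frames}(a), $z=A^{-1}(x-b)$ is a frame of index $\nu$, so \eqref{thr} gives propriety. The bound diverges as $\nu\to0$. This agrees with Vallejos and Steel (2013), where small values of $\nu$ cause the impropriety.

\subsection{Mixtures (Example 3)}
The model $\frac12N(0,1)+\frac12N(\theta,1)$ is tame. Its scores are regular, since $E_\theta|s_\theta|=(2\pi)^{-1/2}$ and $J(\theta)\le1/2$. Both $\pi^J$ and the likelihood are bounded away from zero on $\R$, so the posterior is never proper, as is well known. The model has no frame: half of the probability stays in place while the other half moves away.

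\subsection{Two-piece models (Example 4)}
Consider the following submodel of one studied by Rubio and Steel (2014):
$$
h(x,\mu,\sigma)=\exp\{-(x-\mu)^2/(2\sigma^2)\}\,1_{\{x<\mu\}}+\exp\{-(x-\mu)^2/2\}\,1_{\{x\ge\mu\}} .
$$
It is tame and log-concave, and
$$
J_{\mu\mu}=\frac1\sigma,\qquad J_{\mu\sigma}=-\frac{(8/\pi)^{1/2}}{\sigma(1+\sigma)},\qquad J_{\sigma\sigma}=\frac3{\sigma(1+\sigma)}-\frac1{(1+\sigma)^2}.
$$
As $\sigma\to0$, $\pi^J\sim(3-8/\pi)^{1/2}/\sigma$, while the likelihood has a positive limit for each $\mu<\min_i y_i$. The posterior is never proper. Here it is \eqref{reg} that fails.

\subsection{Oscillating means (Example 5)}
Let $X$ be bivariate normal with covariance $I$ and mean $(1+1/\theta)(\cos\theta,\sin\theta)^t$, $\theta>1$. This model is analytic, identifiable and log-concave, and it satisfies \eqref{reg}, but it is not tame. Since $\pi^J\ge1$ and the likelihood is bounded away from zero, the posterior is never proper.

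\section{Regression and dependent data}\label{dep}
We now let a single vector $x\in\R^p$ stand for the whole data set, so that $n=1$ in \eqref{marg}. Let $\lambda_1(\theta)\ge\cdots\ge\lambda_p(\theta)$ be the eigenvalues of its covariance matrix. Replication can be replaced by the following requirement: whenever the variance explodes or vanishes in one direction, it does so at the same rate in $d$ directions.

\begin{thm}\label{general} (General data.)
Consider a tame model of log-concave densities on $\R^p$, with $d\le p$ parameters and regular scores. If
\begin{equation}\label{mult}
\lambda_1\le C(1+\lambda_d)\qquad\mbox{and}\qquad \lambda_p^{-1}\le C(1+\lambda_{p-d+1}^{-1})
\end{equation}
for all $\theta$, then the Jeffreys posterior is proper for every $x$ outside a closed tame set of measure zero.
\end{thm}
\begin{proof} See Appendix. \end{proof}

\subsection{Nonlinear regression and variance components (Example 6)}
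Let $y_i=b_i(\theta)+A(\theta)e_i$, $i=1,\ldots,n$, where the $b_i$ and the invertible matrix $A$ are tame, and the $e_i$ are independent with a common log-concave density as in Lemma~\ref{scores}(a). That lemma applies to the stacked data, whose covariance eigenvalues all have multiplicity at least $n$. So the posterior is almost surely proper when $n\ge d$, for any design and any tame regression functions.

Similarly, let $x$ be normal with a tame mean and covariance $\sigma^2I+\sum_j\sigma_j^2W_jW_j^t$, for known matrices $W_j$. Condition \eqref{mult} holds if each $W_j$ has rank at least $d$ and the matrix $(W_1,W_2,\ldots)$ has rank at most $p-d$.

\subsection{A spiked covariance (Example 7)}
Take $d-1$ observations from $N_d(0,I+\theta\theta^t)$, with $\theta\in\R^d$ and $d\ge2$. The second inequality in \eqref{mult} holds, and the first holds with $\lambda_{d-1}$ in place of $\lambda_d$. For large $|\theta|$, $J(\theta)$ has one eigenvalue of order $|\theta|^{-2}$ and $d-1$ of order one, while the likelihood is of order $|\theta|^{1-d}$. The integrand in \eqref{marg} is then of order $|\theta|^{-d}$, and the posterior is improper for every sample. Hence $d-1$ directions are not enough.

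\section{Reference priors}\label{refs}
In the presence of a nuisance parameter, the reference prior of Berger and Bernardo (1989) is usually preferred to $\pi^J$, and it has the same reputation for giving proper posteriors. However, Theorem~\ref{main} does not extend to it, even for a normal location model.

\begin{prop}\label{reference}
Let $X\sim N_2(\mu,I)$ with $\mu_1>0$. Write $\mu=\psi\,(1+\cos\omega,\ \sin\omega)^t$, where $\psi=|\mu|^2/(2\mu_1)$ is the parameter of interest and $\omega\in(-\pi,\pi)$. For every increasing sequence of compact sets with union $\Theta$, the reference prior is $\pi^R(\mu)\propto1/\mu_1$. Its posterior is improper for every sample of every size.
\end{prop}
\begin{proof} See Appendix. \end{proof}

The parameter is a natural one: $1/(2\psi)$ is the real part of $1/(\mu_1+i\mu_2)$, as when a conductance is inferred from measurements of an impedance. The Jeffreys posterior in this model is proper after one observation.

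\section{Summary and conclusions}
For tame log-concave models with regular scores, the rule that one observation per parameter makes the Jeffreys posterior proper is a theorem, and the optimal sample size is $\min(d,p+1)$. For tails of index $\nu$, the optimal bound in terms of $d$ and $\nu$ is $d-1+d/\nu$. None of the conditions requires computing the prior.

Theorem~\ref{heavy} also classifies the exceptions. If the Jeffreys posterior of a model for continuous data is improper with positive probability at every sample size, then the model has no frame, or its scores are not regular, or it is not tame. Examples 3 to 5 exhibit each of these.

The results have two limitations.
\begin{itemize}
\item The sample sizes are optimal over classes of models, and the conditions are sufficient ones. A particular model may need fewer observations, or may have a proper posterior although \eqref{reg} fails.
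\item We have only considered Lebesgue densities. Discrete data are not covered, and we give no positive result for reference priors with nuisance parameters.
\end{itemize}

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{.25cm}

Bayarri, M.J. and Garc\'{\i}a-Donato, G. (2008), ``Generalization of Jeffreys' divergence based priors for Bayesian hypothesis testing,'' arXiv:0801.4224.

Berger, J.O. and Bernardo, J.M. (1989), ``Estimating a product of means: Bayesian analysis with reference priors,'' {\it Journal of the American Statistical Association,} {\bf 84}, 200-207.

Berger, J.O., De Oliveira, V. and Sans\'o, B. (2001), ``Objective Bayesian analysis of spatially correlated data,'' {\it Journal of the American Statistical Association,} {\bf 96}, 1361-1374.

Berger, J.O. and Pericchi, L.R. (1996), ``The intrinsic Bayes factor for model selection and prediction,'' {\it Journal of the American Statistical Association,} {\bf 91}, 109-122.

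Bernardo, J.M. (1997), ``Non-informative priors do not exist: a dialogue,'' {\it Journal of Statistical Planning and Inference,} {\bf 65}, 159-189.

Grazian, C. and Robert, C.P. (2018), ``Jeffreys priors for mixture estimation: properties and alternatives,'' {\it Computational Statistics and Data Analysis,} {\bf 121}, 149-163.

Gr\"unwald, P. and Harremo\"es, P. (2009), ``Regret and Jeffreys integrals in exp.\ families,'' arXiv:0903.5399.

Harremo\"es, P. (2013), ``Extendable MDL,'' arXiv:1301.6465.

Ibrahim, J.G. and Laud, P.W. (1991), ``On Bayesian analysis of generalized linear models using Jeffreys's prior,'' {\it Journal of the American Statistical Association,} {\bf 86}, 981-986.

Jeffreys, H. (1946), ``An invariant form for the prior probability in estimation problems,'' {\it Proceedings of the Royal Society A,} {\bf 186}, 453-461.

John, F. (1948), ``Extremum problems with inequalities as subsidiary conditions''. In {\it Studies and Essays Presented to R. Courant}, pp. 187-204. New York: Interscience.

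Mur\'e, J. (2021), ``Propriety of the reference posterior distribution in Gaussian process modeling,'' {\it Annals of Statistics,} {\bf 49}, 2356-2377.

Rubio, F.J. and Steel, M.F.J. (2014), ``Inference in two-piece location-scale models with Jeffreys priors,'' {\it Bayesian Analysis,} {\bf 9}, 1-22.

Vallejos, C.A. and Steel, M.F.J. (2013), ``On posterior propriety for the Student-$t$ linear regression model under Jeffreys priors,'' arXiv:1311.1454.

van den Dries, L. (1998), {\it Tame Topology and O-minimal Structures.} Cambridge: Cambridge University Press.

Wasserman, L. (2000), ``Asymptotic inference for mixture models using data-dependent priors,'' {\it Journal of the Royal Statistical Society B,} {\bf 62}, 159-180.

Wilkie, A.J. (1996), ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' {\it Journal of the American Mathematical Society,} {\bf 9}, 1051-1094.

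Yang, R. and Berger, J.O. (1996), ``A catalog of noninformative priors,'' Technical Report.

Ye, K. and Berger, J.O. (1991), ``Noninformative priors for inferences in exponential regression models,'' {\it Biometrika,} {\bf 78}, 645-656.

Yomdin, Y. and Comte, G. (2004), {\it Tame Geometry with Application in Smooth Analysis.} Lecture Notes in Mathematics 1834. Berlin: Springer.
\endgroup

\section*{Appendix. Proofs.}
We use the following standard facts (van den Dries, 1998, Chapters 1, 3, 4, 6 and 7).
\begin{itemize}
\item[(T1)] Tame sets are Borel. Sets defined from tame sets by first order formulas, such as images and closures, are tame. A tame family of nonempty sets has a tame selection.
\item[(T2)] The members of a tame family have a uniformly bounded number of connected components.
\item[(T3)] A tame function on an open set is $C^1$ outside a closed null set.
\item[(T4)] Tame sets have a dimension, which tame maps do not increase. Sets of dimension zero are finite, and subsets of $\R^k$ of dimension less than $k$ are null. For $S\ne\emptyset$, $\dim(\cl S\setminus S)<\dim S$. For a tame map, the set $T$ of points whose fibre has dimension $j$ is tame, and its preimage has dimension $\dim T+j$.
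\end{itemize}

\noindent\underline{Proof of Lemma~\ref{frames}.}
(a) Write $M=M(\theta)$, and $M'=M(\theta')$ for $\theta'\in{\cal N}(\theta)$. Then $|\det M'|\le3^{p+1}|\det M|$ and $|M'\tilde x|\ge|M\tilde x|/3$. Hence $f(x\mid\theta')\le C|\det M|\,|M\tilde x|^{-p-\nu}$. The integral of this bound is $C\int|\tilde z|^{-p-\nu}dz<\infty$, which gives (F1).

Since $|\tilde Z|\ge1$, it is enough to prove (F2) for $r\ge1$. It follows by summing over $\rho=r,2r,4r,\ldots$ the bound
\begin{equation}\label{shell}
P_\theta(|v^t\tilde Z|\le\varepsilon,\ \rho\le|\tilde Z|<2\rho)\le C\varepsilon\rho^{-\nu},\qquad\rho\ge1 .
\end{equation}
On this event the density of $Z$ is at most $C\rho^{-p-\nu}$, so we need its volume to be at most $C\varepsilon\rho^p$. This is clear if $\varepsilon\ge1/4$. Otherwise write $v=(u,t)$ with $u\in\R^p$. If the event is nonempty, then $|t|\le2\rho|u|+1/4$; as $|u|+|t|\ge1$, we get $|u|\ge1/(4\rho)$. The event then lies in a slab of width $8\varepsilon\rho$ and in a ball of radius $2\rho$, as required.

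(b) A log-concave density $f$ is bounded below by some $\eta>0$ on some ball $U$, and so it is at least $f(x)^{1-t}\eta^t$ on $(1-t)x+tU$. Taking $t=1/2$ shows that $f$ is bounded. Taking $t$ small shows that the convex set
$$
Q_\theta=\{x:\ h(x,\theta)\ge e^{-1}\sup\nolimits_u h(u,\theta)\}
$$
has an interior point. It has finite volume, so it is bounded. By John (1948), an affine map sends the convex body $\cl Q_\theta$ to a set lying between the balls of radii $1$ and $p$ about the origin. This is a first order condition on the map, so by (T1) its matrix $M(\theta)$ can be chosen tame.

Let $g$ be the density of $Z$ and $\gamma=\sup g$. Then $g\ge\gamma/e$ for $|z|<1$, whence $\gamma\le C$, and $g<\gamma/e$ for $|z|>p$. Choose $z_0$ with $g(z_0)\ge\gamma e^{-1/2}$, so that $|z_0|\le p$. On the sphere $|z-z_0|=3p$ we have $g(z)\le e^{-1/2}g(z_0)$. Concavity of $\log g$ along the rays from $z_0$ gives
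$$
g(z)\le\gamma\exp\{1/2-|z-z_0|/(6p)\}\qquad\mbox{for all }z .
$$
This proves \eqref{env}. Integrating it gives $\gamma\ge c$, and hence the lower bound.

\bigskip
\noindent\underline{Proof of Lemma~\ref{scores}.}
(a) Take $h(x,\theta)=g(z)$ with $z=A^{-1}(x-b)$. At almost every $\theta$, the derivatives of $z$ with respect to $\theta$ are affine functions of $z$. So $a^ts_\theta$, as a function of $z$, lies in the span of $1$ and the functions $\tilde z_k\,\partial_j\log g(z)$. This is a finite dimensional subspace of $L^2(g)$ that does not depend on $\theta$, and on it the $L^1(g)$ and $L^2(g)$ norms are equivalent.

(b) In the frame of Lemma~\ref{frames}(b), $a^ts_\theta$ is a polynomial $q(z)$ of bounded degree. By that lemma and the equivalence of norms on such polynomials,
$$
(E_\theta q^2)^{1/2}\le C\Big(\int q^2e^{-c|z|}dz\Big)^{1/2}\le C\int_{|z|<1}|q|\,dz\le C\,E_\theta|q| .
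$$

\bigskip
\noindent\underline{Proof of Proposition~\ref{local}.}
Let $\Delta(\theta;x_0,\ldots,x_d)$ be the determinant of the matrix with rows $(\nabla_\theta\log h(x_i,\theta)^t,\,1)$, $i=0,\ldots,d$. We first show that, for independent $X_i$ and almost all $\theta$,
\begin{equation}\label{det}
\pi^J(\theta)\le K^d\,E_\theta|\Delta(\theta;X_0,\ldots,X_d)| .
\end{equation}
We may assume that $J(\theta)$ is nonsingular. Replacing the gradients by $s_\theta(X_i)$ is a column operation and does not change $\Delta$. Averaging over $X_0$, Jensen's inequality gives
$$
E|\Delta|\ge E|\det(s_\theta(X_1),\ldots,s_\theta(X_d))|=\pi^J(\theta)\,E|\det(\xi_1,\ldots,\xi_d)|,
$$
where $\xi_i=J^{-1/2}s_\theta(X_i)$. The last determinant is, in absolute value, the product of the distances from $\xi_i$ to the span of $\xi_1,\ldots,\xi_{i-1}$. Given these earlier vectors, the $i$th distance is at least $|a^t\xi_i|$ for a fixed unit vector $a$, so by \eqref{reg} its conditional mean is at least $1/K$. This proves \eqref{det}.

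By (T3) and Fubini's theorem, for almost all $(x_0,\ldots,x_d)$ the functions $h(x_i,\cdot)$ are $C^1$ on an open set $\Theta_0\subset\Theta$ of full measure. Fix such points, and define on $\Theta\times(0,\infty)$ the map
$$
\Phi(\theta,t)=t\,\big(h(x_0,\theta),\ldots,h(x_d,\theta)\big)\in\R^{d+1}.
$$
Let $\Omega$ be the set of $(\theta,t)$ such that $\theta\in T\cap\Theta_0$, all $h(x_i,\theta)>0$, $\Delta\ne0$ and $t<1/\int h(u,\theta)\,du$. On $\Omega$ the absolute Jacobian of $\Phi$ is $t^d|\Delta|\prod_ih(x_i,\theta)>0$, so each point of $\Omega$ is isolated in its fibre. The fibres of $\Phi$, as the $x_i$ also vary, form a tame family. By (T2), each contains at most $K_0$ points of $\Omega$, where $K_0$ depends only on $h$. Moreover $\Phi(\Omega)\subset\prod_i[0,G(x_i)]$. Integrating the Jacobian over $\Omega$, first in $t$, the area formula gives
$$
\frac1{d+1}\int_T|\Delta|\prod_{i=0}^df(x_i\mid\theta)\,d\theta\le K_0\prod_{i=0}^dG(x_i).
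$$
Integrate over $x_0,\ldots,x_d$ and apply \eqref{det}.

\bigskip
\noindent\underline{Proof of Proposition~\ref{global}.}
Put $\bar M=M/\|M\|$, so that $\kappa=\|\bar M^{-1}\|\ge1$, and let
$$
S=\bar M(\Theta),\qquad S_j=\{H\in S:\ 2^j\le\|H^{-1}\|<2^{j+1}\},\quad j\ge0 .
$$
The set $S$ is tame, of dimension at most $d$. The $S_j$ partition $S$ and belong to one tame family. Listing matrix entries, and adding zero coordinates if necessary, we regard $S$ as a subset of $[-1,1]^k$ with $k>d$.

{\it Step 1: covering.} We claim that there are $v_j\ge0$ with $\sum_jv_j<\infty$ such that, for all $j$ and all $\varepsilon\in(0,1]$, the set $S_j$ can be covered by
\begin{equation}\label{cover}
C\,(v_j\,\varepsilon^{-d}+\varepsilon^{1-d})
\end{equation}
cubes of side $\varepsilon$, with $C$ independent of $j$ and $\varepsilon$. This is a form of the bound of covering numbers by Vitushkin variations (Yomdin and Comte, 2004, Chapter 3); we include a proof.

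For $I\subset\{1,\ldots,k\}$ let $P_I$ be the coordinate projection, and set
$$
v_j=\sum_{|I|=d}\ \int_{\R^d}\#\big(S_j\cap P_I^{-1}(w)\big)\,dw .
$$
For $|I|=d$, the set $S\cap P_I^{-1}(w)$ is empty unless $w\in[-1,1]^d$. By (T4) and (T2), for almost every $w$ it is finite, with bounded cardinality. Hence $\sum_jv_j<\infty$.

Consider the grid of closed cubes with vertices $a+\varepsilon\mathbb{Z}^k$, with $a$ uniform on $[0,\varepsilon]^k$. Call {\it flat} the affine hull of a face of one of these cubes, counting each cube as a face of itself. If $|I|>d$ then $P_I(S)$ is null, so almost surely no flat of codimension greater than $d$ meets $S$. The sum of $\#(S_j\cap L)$ over the flats $L$ of codimension $d$ has mean $v_j\varepsilon^{-d}$. Fix $a$ for which the first property holds and this sum does not exceed its mean. At most $C\varepsilon^{1-d}$ flats of codimension less than $d$ meet $[-1,1]^k$, and by (T2) each of them meets $S_j$ in at most $C$ components. So \eqref{cover} bounds the number of pairs formed by a flat $L$ and a component of $S_j\cap L$.

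For each cube meeting $S_j$, choose a face $F$ of least dimension meeting $S_j$, and let $L$ be its flat. The relative boundary of $F$ misses $S_j$, so the relative interior of $F$ contains a whole component of $S_j\cap L$. This component and $L$ determine $F$, and $F$ belongs to at most $2^k$ cubes. The claim follows.

{\it Step 2: mass of a cube.} Take $\varepsilon=2^{-j-2}/(p+1)$. Suppose that $\bar M=\bar M(\theta)$ and $\bar M'=\bar M(\theta')$ lie in $S_j$ and in the same cube. Then
$$
\|\bar M'\bar M^{-1}-I\|\le\|\bar M'-\bar M\|\,\|\bar M^{-1}\|\le1/2 .
$$
The last diagonal entry of $\bar M'\bar M^{-1}$ is $\|M\|/\|M'\|$, which is therefore at least $1/2$. It follows that $\|M'M^{-1}\|\le2\cdot\frac32=3$. By symmetry, $\theta'\in{\cal N}(\theta)$. By (F1) and Proposition~\ref{local}, the parameters that $\bar M$ maps into the part of $S_j$ in any one cube have Jeffreys mass at most $C$. Consequently
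$$
\int\kappa^{-d}\,\pi^J\,d\theta\le C\sum_{j\ge0}2^{-jd}\big(v_j2^{jd}+2^{j(d-1)}\big)<\infty .
$$

\bigskip
\noindent\underline{The collapsed frames.}
The proofs of Theorems~\ref{heavy} and~\ref{general} use the set ${\cal L}$ of matrices in $\cl S$ whose last row is zero. All matrices in $\cl S$ have norm one. The last row of $\bar M$ is $(0,\ldots,0,1/\|M\|)$, so ${\cal L}\subset\cl S\setminus S$. Hence ${\cal L}$ is compact and tame (possibly empty), and
\begin{equation}\label{L}
\dim{\cal L}\le d-1,\qquad H\tilde x\ne0\ \ \mbox{for all $H\in\cl S\setminus{\cal L}$ and all $x\in\R^p$.}
\end{equation}

\bigskip
\noindent\underline{Proof of Theorem~\ref{main}.}
(a) We apply Theorem~\ref{general}, which is proved below independently, to the whole sample. Its density is tame and log-concave on $\R^{np}$. Its scores satisfy \eqref{reg} with constant $K\sqrt n$, since $E|\sum_ia^ts_\theta(X_i)|\ge E|a^ts_\theta(X_1)|$ by Jensen's inequality. Each covariance eigenvalue has multiplicity at least $n\ge d$, so \eqref{mult} holds.

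(b) Use the frame of Lemma~\ref{frames}(b). The $\tilde y_i$ span $\R^{p+1}$, so $\sum_i|M\tilde y_i|\ge c\|M\|$. By \eqref{env}, the likelihood satisfies $\ell(\theta)\le C|\det M(\theta)|^ne^{-c\|M(\theta)\|}$.

Let $dH$ be Lebesgue measure on the first $p$ rows of $H\in{\cal A}$. The measure $\tau(dH)=|\det H|^{-p}dH$ is invariant under right multiplication. Let ${\cal W}=\{H\in{\cal A}:\|H\|,\|H^{-1}\|\le\sqrt3\}$, which has $\tau({\cal W})>0$, and put $T_H=\{\theta:H\in{\cal W}M(\theta)\}$. If $\theta\in T_H$, then $T_H\subset{\cal N}(\theta)$, so $T_H$ has Jeffreys mass at most $C$; also $\ell(\theta)\le C|\det H|^ne^{-c\|H\|}$. By Tonelli's theorem,
$$
\tau({\cal W})\,m(y)=\int_{\cal A}\int_{T_H}\ell(\theta)\,\pi^J(\theta)\,d\theta\ \tau(dH)\le C\int|\det H|^{n-p}e^{-c\|H\|}dH<\infty .
$$

(c) Let $k=\min(d,p+1)$; we may assume $k\ge2$. Let $x_1,\ldots,x_{p-1}$ be independent standard normal, let $w$ consist of the first $k-1$ entries of $(1,x_1,\ldots,x_{p-1})$, and let $x_p=\beta^tw+\sigma e$, where $e$ is independent with density proportional to
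$$
\exp\Big\{-e^2/2-\sum_{j=1}^{d-k}\alpha_je^{2j+2}\Big\}.
$$
The parameter is $(\beta,\sigma,\alpha)\in\R^{k-1}\times(0,\infty)\times(0,1)^{d-k}$. The model is log-concave, and Lemma~\ref{scores}(b) applies. The scores for $\beta$ are odd in $e$ and the others are even, and only the score for $\sigma$ has a term in $e^2$. It follows that they are linearly independent, and that $\pi^J=\phi(\alpha)\sigma^{-k}$ with $\phi>0$.

If $n<k$, the observed $w_1,\ldots,w_n$ are almost surely linearly independent. The set of $\beta$ for which all residuals are at most $\sigma$ in absolute value then has volume at least $c\sigma^n$, and on it the likelihood is at least $c\sigma^{-n}$. Hence $m(y)\ge c\int_0^1\sigma^{-k}d\sigma=\infty$.

\bigskip
\noindent\underline{Proof of Theorem~\ref{heavy}.}
{\it Sufficiency.} Condition \eqref{thr} gives $n\ge d$ and $\nu(n-d+1)\ge d$. Let ${\cal E}$ be the set of samples for which some $H\in{\cal L}$ has $H\tilde y_i=0$ for at least $d$ indices $i$. It is tame, and it is closed because ${\cal L}$ is compact. As $H\ne0$, the set $\{x:H\tilde x=0\}$ has dimension at most $p-1$. By \eqref{L} and (T4), $\dim{\cal E}\le(d-1)+(np-d)$, so ${\cal E}$ is null.

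Fix $y\notin{\cal E}$. The $d$th smallest of the numbers $|H\tilde y_i|$ is a continuous positive function of $H$ on the compact set $\cl S$. Let $2\delta$ be its minimum, and let $U_i$ be the open ball of radius $\delta$ about $y_i$. For each $\theta$ there are then $n-d+1$ indices $i$ for which $X\in U_i$ implies $|\tilde Z|\ge\delta\|M\|$.

Let $v$ be a unit right singular vector of $M^{-1}$ for its largest singular value. Since $|\tilde X|=|M^{-1}\tilde Z|\ge\|M^{-1}\|\,|v^t\tilde Z|$, the event $X\in U_i$ implies $|v^t\tilde Z|\le C/\|M^{-1}\|$, for every $i$. Apply (F2), with $r=\delta\|M\|$ for the $n-d+1$ indices above and $r=1$ for the others, to get
$$
\prod_{i=1}^nP_\theta(U_i)\le C\,\|M^{-1}\|^{-n}\,\|M\|^{-\nu(n-d+1)}\le C\,\kappa(\theta)^{-d}.
$$
By Proposition~\ref{global} and Tonelli's theorem, $m$ is integrable on $U_1\times\cdots\times U_n$. Countably many such sets cover the complement of ${\cal E}$, so $m$ is finite almost everywhere.

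{\it Optimality.} Let $k=\min(n,d-1)$. If \eqref{thr} fails, then $\nu(n-k)<d$, and we can fix $a\in(0,1)$ with $\nu(n-k)+a\le d$. Let $X=(w,x_d)$, where $w$ is uniform on $[-1,1]^{d-1}$ and
$$
x_d=\beta^tw+\sigma^a+\sigma e,\qquad(\beta,\sigma)\in\R^{d-1}\times(0,1).
$$
Here $e$ is independent of $w$ and has the Student density $g$ with $\nu$ degrees of freedom. This model is tame. With $q=-g'/g$, the scores for $\beta$ and $\sigma$ are
$$
\sigma^{-1}w\,q(e)\qquad\mbox{and}\qquad a\sigma^{a-2}q(e)+\sigma^{-1}\{e\,q(e)-1\}.
$$
They lie in the span of the bounded, mutually orthogonal functions $w_jq(e)$, $q(e)$ and $e\,q(e)-1$. Hence they are regular, and $\pi^J\ge c\,\sigma^{a-d-1}$.

We check that $z=(w,e)$ defines a frame of index $\nu$. If $\theta'\in{\cal N}(\theta)$, the standardized errors are related by $e'=(\sigma/\sigma')e+\gamma^tw+\gamma_0$, where $1/3\le\sigma/\sigma'\le3$ and $|\gamma|,|\gamma_0|\le3$. So $f(\cdot\mid\theta')\le Cf(\cdot\mid\theta)$, and (F1) holds. For (F2) it suffices to prove \eqref{shell}. That event lies in the box $[-1,1]^{d-1}\times[-2\rho,2\rho]$, and the density on it is at most $C\rho^{-1-\nu}$, so we need its volume to be at most $C\varepsilon\rho$. This is clear if $\varepsilon\ge1/4$. Otherwise write $v=(u,s,t)$ with $u\in\R^{d-1}$. If the event is nonempty, then $|t|\le\sqrt d\,|u|+2\rho|s|+1/4$, so that $|u|\ge c$ or $|s|\ge c/\rho$. The volume bound follows by integrating first in $w$ or first in $e$, respectively.

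Finally, the observed $w_1,\ldots,w_k$ are almost surely linearly independent. For each $\sigma<1$ there is then a set of values of $\beta$, of volume at least $c\sigma^k$ and contained in a fixed ball, on which the first $k$ residuals are at most $\sigma$ in absolute value. On this set each of the first $k$ factors of the likelihood is at least $c/\sigma$, and each of the others is at least $c\,\sigma^{-1}g(C/\sigma)\ge c\,\sigma^\nu$. Therefore
$$
m(y)\ge c\int_0^1\sigma^{\nu(n-k)+a-d-1}\,d\sigma=\infty .
$$

\bigskip
\noindent\underline{Proof of Theorem~\ref{general}.}
Use the frame of Lemma~\ref{frames}(b). Let $B$ be the upper left $p\times p$ block of $M$, with singular values $b_1\ge\cdots\ge b_p$. The two bounds on the density of $Z$ give $cI\le\mbox{Cov}_\theta(Z)\le CI$. Since $\mbox{Cov}_\theta(Z)=B\,\mbox{Cov}_\theta(X)B^t$, we have $c\le b_i^2\lambda_{p+1-i}\le C$, and \eqref{mult} becomes
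\begin{equation}\label{sv}
b_1\le C(1+b_d),\qquad b_p^{-1}\le C(1+b_{p-d+1}^{-1}).
\end{equation}

Each $H\in{\cal L}$ is a limit of matrices $M/\|M\|$ with $\|M\|\to\infty$. By the first inequality in \eqref{sv}, its upper left block is either zero or of rank at least $d$. In the first case $H\tilde x$ is a nonzero constant. In the second, $\{x:H\tilde x=0\}$ has dimension at most $p-d$. By \eqref{L} and (T4), the closed tame set
$$
{\cal E}=\{x:\ H\tilde x=0\mbox{ for some }H\in{\cal L}\}
$$
has dimension at most $(d-1)+(p-d)$, and so it is null.

Fix $x\notin{\cal E}$, and write $R=\|M\|\ge1$ and $b=b_{p-d+1}\le R$. The function $H\mapsto|H\tilde x|$ is positive on the compact set $\cl S$, so $|M\tilde x|\ge cR$. Also $|\det M|\le R^{p-d}b^d$ and, by the second inequality in \eqref{sv},
$$
\|M^{-1}\|\le1+(1+R)/b_p\le CR\,(1+1/b)\le CR^2/b .
$$
Thus $\kappa\le CR^3/b$, and \eqref{env} gives
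$$
\kappa(\theta)^d\,f(x\mid\theta)\le C\,R^{p+2d}e^{-cR}\le C .
$$
Proposition~\ref{global} now shows that $m(x)<\infty$.

\bigskip
\noindent\underline{Proof of Proposition~\ref{reference}.}
The map $(\psi,\omega)\mapsto\mu$ is a bijection onto the half plane, with Jacobian $\psi(1+\cos\omega)=\mu_1$. Hence $J_{\omega\omega}=\psi^2$ and $\det J/J_{\omega\omega}=(1+\cos\omega)^2$. Let $\Omega_l(\psi)$ be the section at $\psi$ of the $l$th compact set. The algorithm of Berger and Bernardo (1989) takes $\pi_l(\omega\mid\psi)$ to be the probability density on $\Omega_l(\psi)$ proportional to $J_{\omega\omega}^{1/2}$, which here is uniform. It then sets
$$
\pi_l(\psi)=\exp\Big\{\frac12\int_{\Omega_l(\psi)}\pi_l(\omega\mid\psi)\,\log\frac{\det J}{J_{\omega\omega}}\,d\omega\Big\},
$$
and defines $\pi^R$ as the pointwise limit of $\pi_l(\omega\mid\psi)\pi_l(\psi)$, divided by its value at a fixed point.

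For each $\psi$, the sets $\Omega_l(\psi)$ increase to $(-\pi,\pi)$, where $\log(1+\cos\omega)$ is integrable. So both factors converge to positive constants that do not depend on $(\psi,\omega)$. The reference prior is therefore $d\psi\,d\omega=d\mu/\mu_1$, and
$$
\int_{\mu_1>0}\exp\{-n|\mu-\bar y|^2/2\}\,\frac{d\mu}{\mu_1}=\infty
$$
for every $n$ and every sample mean $\bar y$.

\end{document}
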